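\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[Higher Neumann eigenvalues in Gauss space and on the sphere]{Sharp isoperimetric estimates for higher Neumann eigenvalues in Gauss space and on the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find explicit maximizers of higher Neumann eigenvalues $\mu_k$ among all open sets of prescribed measure. In the Gauss space $\R^N$, for $2\le k\le N$, the round cylinder $B^{N-k+1}\times\R^{k-1}$ is a maximizer if and only if its measure is at least an explicit threshold. This threshold is less than $0.81$ and exponentially small in $N-k$. On the sphere $\Sp^N$, for $3\le k\le N+1$, the tube around a great $\Sp^{k-2}$ is a maximizer, again exactly from a threshold on. In particular, wide equatorial bands maximize $\mu_3$ on $\Sp^2$. Finally, in every dimension there are infinitely many $k$ for which strips and equatorial bands maximize $\mu_k$ when the measure is close enough to one. All these maximizers are unique up to rotations and null sets.

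\medskip
\noindent\textsl{Mathematics Subject Classification:} 35P15, 49Q10, 58J50, 35J70
\end{abstract}
\maketitle

\section{Introduction}

The frequencies of a free membrane $\Omega\subset\R^N$ are given by the eigenvalues $0=\mu_0\le\mu_1\le\mu_2\le\dots$ of
\[
-\Delta u=\mu u\ \text{ in }\Omega,\qquad \frac{\partial u}{\partial \mathbf n}=0\ \text{ on }\partial\Omega .
\]
The basic isoperimetric question is which set of given measure has the largest $\mu_k$.

For $k=1$ it is the ball, by the theorems of Szeg\H{o} \cite{Sz} and Weinberger \cite{W}. For $k=2$ it is a pair of equal balls. This was proved by Bucur and Henrot \cite{BH}, after Girouard, Nadirashvili and Polterovich \cite{GNP} had obtained the sharp bound for simply connected planar domains. For $k\ge3$ and $N\ge 2$ no maximizer is known; see \cite{BMO} for a relaxed problem and for numerical results.

On the sphere, caps maximize $\mu_1$ among subsets of a hemisphere \cite{AB}, but not in general \cite{BLMN}. Bucur, Martinet and Nahon \cite{BMN} proved that two equal caps maximize $\mu_2$, and Freitas and Laugesen \cite{FL} proved the hyperbolic analogue. The problem for $\mu_3$ on $\Sp^2$ was studied numerically by Martinet \cite{M}, who found that the optimal shape changes considerably with the area.

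In Gauss space, that is $\R^N$ with the measure $d\gamma_N=(2\pi)^{-N/2}e^{-|x|^2/2}dx$, the eigenvalue problem reads
\[
-\Delta u+x\cdot\nabla u=\mu u\ \text{ in }\Omega,\qquad \frac{\partial u}{\partial \mathbf n}=0\ \text{ on }\partial\Omega .
\]
Chiacchio and Di Blasio \cite{CD} showed that the centered ball maximizes $\mu_1$ among origin-symmetric sets of given Gaussian measure. In the same class, Gao and Wang \cite{GW} treated the harmonic mean of $\mu_1,\dots,\mu_{N-1}$, and Chiacchio \cite{C} that of $\mu_1,\dots,\mu_N$, using the method of He, Li and Tang \cite{HLT}. These inequalities do not bound any single $\mu_k$ with $k\ge2$.

In this paper we solve the maximization problem for many higher eigenvalues, with no assumption of symmetry, regularity or connectedness.

Our main result is Theorem \ref{main}. Let $2\le k\le N$ and $n=N-k+1$, and let $B^n_R$ be the centered ball of $\R^n$ with $\gamma_n(B^n_R)=\gamma_N(\Omega)$. We find a number $m_n$ such that
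\[
\mu_k(\Omega)\le\mu_k\big(B_R^n\times\R^{k-1}\big)\qquad\text{whenever }\gamma_N(\Omega)\ge m_n ,
\]
with equality only for cylinders. Below $m_n$ the cylinder is not a maximizer. One has $m_n<0.81$ for all $n$, and $m_n\to0$ exponentially. Thus the maximizers of $\mu_2,\dots,\mu_N$ are determined in every dimension if the measure is at least $0.81$. For any fixed $k\ge2$ and any fixed measure, they are determined in all sufficiently high dimensions.

The same theorem covers the sphere. For $3\le k\le N+1$, the tubular neighborhood of a great $\Sp^{k-2}\subset\Sp^N$ is the unique maximizer of $\mu_k$ from a sharp threshold on. This continues the theorem of \cite{BMN}, since two antipodal caps form a tube around $\Sp^0$. For example, an equatorial band covering at least $78\%$ of $\Sp^2$ maximizes $\mu_3$. To our knowledge, these are the first explicit maximizers of a Neumann eigenvalue of order $k\ge3$ under a measure constraint in dimension greater than one.

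It was observed in \cite{CD} that the Poincar\'e limit, which turns caps into half-spaces, predicts the wrong Gaussian maximizer. Our result supplies the right correspondence: tubes turn into round cylinders, and both families are extremal.

The second result, Theorem \ref{high}, concerns eigenvalues of arbitrarily high order in a fixed dimension. Let $k+1$ be the dimension of the space of polynomial functions of degree at most $\ell$ on $\R^N$, respectively on $\Sp^N$. Then the centered strip, respectively the equatorial band, is the unique maximizer of $\mu_k$ for every measure in an interval $(1-\eps_0,1)$, where $\eps_0=\eps_0(N,\ell)>0$. This applies to $\mu_2,\mu_5,\mu_9,\dots$ in the Gaussian plane and to $\mu_3,\mu_8,\mu_{15},\dots$ on $\Sp^2$. We do not determine the maximizers for the remaining indices and measures.

To prove Theorem \ref{main} we center Weinberger's trial functions on an affine $(k-1)$-plane instead of a point. These planes depend on exactly as many parameters as there are orthogonality conditions. That the conditions can be met follows from the topological fact behind the center transversal theorem of Dol'nikov \cite{D} and \v Zivaljevi\'c--Vre\'cica \cite{ZV}. The plane need not contain the origin, but the concavity of the radial profile and Anderson's inequality \cite{An} show that a displacement only helps. Theorem \ref{high} uses a different method, a comparison with a Schr\"odinger operator on the whole space.

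\section{Notation and preliminary results}

Let $N\ge2$. We treat together two probability spaces $(X,\sigma)$ with $X\subset\R^d$:
\begin{itemize}
\item[(G)] $X=\R^N$, $d=N$, $\sigma=\gamma_N$, and $L=\Delta-x\cdot\nabla$;
\item[(S)] $X=\Sp^N$, $d=N+1$, $\sigma$ is the normalized surface measure, and $L$ is the Laplace--Beltrami operator.
\end{itemize}
Lebesgue and Sobolev spaces are taken with respect to $\sigma$, and $\langle\cdot,\cdot\rangle$, $\|\cdot\|$ refer to $L^2(X)$. The distinct eigenvalues of $-L$ on $X$ are $\lambda_j=j$ in (G) and $\lambda_j=j(j+N-1)$ in (S), $j\ge 0$. The eigenspace $\cH_j$ consists of the Hermite polynomials, respectively the spherical harmonics, of degree $j$. We write $\Pi_j$ for the projection onto it. The embedding $H^1(X)\subset L^2(X)$ is compact. Hence
\begin{equation}\label{small}
\sup\big\{\|u\|_{L^2(A)}:\ \|u\|_{H^1(X)}\le1,\ \sigma(A)\le\eps\big\}\to0\qquad\text{as }\eps\to0 .
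\end{equation}

For a nonempty open set $\Omega\subset X$ put $\mathcal R(u)=\int_\Omega|\nabla u|^2d\sigma/\int_\Omega|u|^2d\sigma$, also for vector-valued $u$. For $k\ge 1$ let
\begin{equation}\label{minmax}
\mu_k(\Omega)=\inf_{\substack{V\subset H^1(\Omega)\\ \dim V=k+1}}\ \max_{u\in V\setminus\{0\}}\mathcal R(u)
=\sup_{u_1,\dots,u_{k-1}\in L^2(\Omega)}\ \inf_{\substack{u\in H^1(\Omega)\setminus\{0\}\\ u\perp1,u_1,\dots,u_{k-1}}}\mathcal R(u).
\end{equation}
The two expressions agree by the min-max principle. They give the usual Neumann eigenvalues when the spectrum is discrete. Uniqueness of a maximizer is always meant up to rotations and null sets.

In Sections 2--4 and in the Appendix we assume
\begin{equation}\label{range}
2\le k\le N\ \text{ in (G)},\qquad 3\le k\le N+1\ \text{ in (S)},\qquad n=d+1-k .
\end{equation}
Write $x=(y,z)\in\R^n\times\R^{k-1}$ and define the \emph{tube}
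\[
T_R=\{x\in X:\ |y|<R\},
\]
where $R<1$ in (S). Its \emph{axis} $\{y=0\}$ is $\R^{k-1}$ or $\Sp^{k-2}$. Let $P_E$ be the orthogonal projection onto an $n$-dimensional subspace $E\subset\R^d$. The image of $\sigma$ under $P_E$ has density $w(|y|)$. This function and two auxiliary ones are given by
\[
\begin{array}{lll}
\text{(G)}& w(r)=c\,e^{-r^2/2}, & p(r)=1,\\[2pt]
\text{(S)}& w(r)=c\,(1-r^2)^{(k-3)/2}\,1_{\{r<1\}},\quad & p(r)=(1-r^2)_+ ,
\end{array}
\]
and $q(r)=r^{n-1}w(r)$, where $c$ is a normalizing constant. By \eqref{range}, $w$ and $pw$ are nonincreasing. Where $q>0$ we have
\begin{equation}\label{pq}
(pq)'=\Big(\frac{n-1}{r}-\lambda_1r\Big)q .
\end{equation}

We need an elementary case of Anderson's inequality \cite{An}.

\begin{lemma}\label{anderson}
Let $F_1,F_2:[0,\infty)\to[0,\infty)$ be nonincreasing, with $F_1$ compactly supported. For every $a\in\R^n$,
\[
\int_{\R^n}F_1(|y-a|)F_2(|y|)\,dy\le\int_{\R^n}F_1(|y|)F_2(|y|)\,dy .
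\]
The inequality is strict if $a\ne0$ and $F_1,F_2$ are strictly decreasing near $0$.
\end{lemma}

\begin{proof}
Write each factor as the integral of the indicators of its superlevel sets, which are balls. The intersection of two balls is largest when they are concentric. Under the additional hypothesis, for a set of pairs of levels of positive measure both radii lie in $(0,|a|/2)$, and then the two balls on the left are disjoint.
\end{proof}

We also use the homotopy invariance of intersection numbers modulo $2$ \cite[Chapter 5]{Hi}, in the following form. Consider a vector bundle of rank $\dim\mathcal M$ over a compact manifold with boundary $\mathcal M$. Suppose that two continuous sections are homotopic through sections with no zero on $\partial\mathcal M$. If one of them is smooth and has exactly one zero, which is nondegenerate, then the other has a zero.

\section{The one-dimensional problem}

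We separate variables in $T_R$. Let $r=|y|$. The Neumann problem has a complete system of eigenfunctions $u(r)\,\Theta(y/r)\,Y$. Here $\Theta$ is a spherical harmonic of degree $i$ on $\Sp^{n-1}$, with $i\in\{0,1\}$ if $n=1$. The factor $Y$ is a Hermite polynomial of degree $j$ in $z$, respectively a spherical harmonic of degree $j$ in $z/|z|$. The function $u$ is regular at $0$ and solves
\begin{equation}\label{mode}
-\frac1q(pqu')'+\Big(\frac{i(i+n-2)}{r^2}+\frac{\Lambda_j}{p}\Big)u=\mu u\ \text{ in }(0,R),\qquad u'(R)=0,
\end{equation}
where $\Lambda_j=j$ in (G) and $\Lambda_j=j(j+k-3)$ in (S).

Let $\nu=\nu(R)$ be the lowest eigenvalue of \eqref{mode} for $(i,j)=(1,0)$, and let $\beta=\beta(R)$ be the lowest one for $(i,j)=(0,2)$. In (G) we have $\beta=2$. In both cases
\begin{equation}\label{nu}
\nu(R)=\min_{u(0)=0}\ \frac{\int_0^R\big(pu'^2+(n-1)u^2/r^2\big)q\,dr}{\int_0^Ru^2q\,dr}.
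\end{equation}
Let $G$ be a positive minimizer. It is the restriction of a smooth odd function, and $G'(0)>0$. We extend it by $G(r)=G(R)$ for $r>R$.

\begin{lemma}\label{profile}
On $(0,R)$ we have $G'>0$, $G-rG'>0$ and $G''<0$. Moreover $\nu(R)$ is strictly decreasing in $R$.
\end{lemma}

\begin{proof}
The function $(pqG')'=\big((n-1)r^{-2}-\nu\big)qG$ changes sign at most once, from positive to negative. Since $pqG'$ is positive near $0$ and vanishes at $R$, we get $G'>0$ on $(0,R)$ and $\nu>(n-1)/R^2$. By the last inequality, the extended $G$ has quotient less than $\nu(R)$ in \eqref{nu} on any longer interval. So $\nu$ is strictly decreasing.

By \eqref{pq},
\[
\big(pq\,(G-rG')\big)'=(\nu-\lambda_1)\,rqG .
\]
The function being differentiated vanishes at $0$ and is positive at $R$. Hence $\nu>\lambda_1$ and $G-rG'>0$. Finally, differentiating the equation
\[
pG''+\Big(\frac{n-1}r-\lambda_1r\Big)G'+\Big(\nu-\frac{n-1}{r^2}\Big)G=0
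\]
gives
\[
(p^2qG'')'=-pq\Big[(\nu-\lambda_1)G'+\frac{2(n-1)}{r^3}(G-rG')\Big]<0 .
\]
As $G''(0)=0$, it follows that $G''<0$.
\end{proof}

\begin{lemma}\label{tube}
We have $\mu_k(T_R)=\min\{\nu(R),\beta(R)\}$. The equation $\nu(R)=\beta(R)$ has exactly one root $R_*$, and $\nu(R)\le\beta(R)$ if and only if $R\ge R_*$.
\end{lemma}

\begin{proof}
Every eigenvalue of \eqref{mode} with $i\ge1$ is at least $\nu$. Let $u$ be a nonconstant eigenfunction for $(i,j)=(0,0)$, with eigenvalue $\mu$. Differentiating \eqref{mode}, we see that $\sqrt p\,u'$ solves the differential equation for $(i,j)=(1,1)$ with the same $\mu$. It vanishes at $0$ and $R$, so $\mu>\nu$ by \eqref{nu}. Hence, for $i=0$ and any $j$, all eigenvalues but the lowest exceed $\nu$.

The lowest eigenvalues for $i=0$ increase strictly with $j$. Those with $j=0$ and $j=1$ have total multiplicity $1+(k-1)=k$, and the next one is $\beta$. Therefore
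\[
\min\{\nu,\beta\}\le\mu_k(T_R)\le\beta .
\]
The eigenvalue with $j=1$ is at most $\lambda_1<\nu$. Indeed, in (G) it equals $1$. In (S) we test with $z_1$, which satisfies $-Lz_1=\lambda_1z_1$ and $z_1\partial_{\mathbf n}z_1\le0$ on $\partial T_R$. So $\mu_k(T_R)\le\nu$, and the formula is proved.

Both $\nu$ and $\beta$ are continuous in $R$. By scaling, $\nu\to\infty$ as $R\to0$. Taking $u=r$ in \eqref{nu} shows that $\nu\to\lambda_1$ as $\sigma(T_R)\to1$. This settles (G).

In (S), let $u>0$ be the eigenfunction for $\beta$. The function $pqu'$ vanishes at both endpoints, and its derivative is $(\Lambda_2/p-\beta)qu$. Since $1/p$ is increasing,
\begin{equation}\label{betabounds}
\Lambda_2<\beta<\Lambda_2/p(R),\qquad u'<0\ \text{ on }(0,R).
\end{equation}
Testing with the restriction of $u$ to a shorter interval and integrating by parts shows that $\beta$ is strictly increasing in $R$. The function $p$ solves the same differential equation as $u$, with $\lambda_2$ in place of $\beta$. Green's identity and $u\ge u(R)$ give
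\[
0<\lambda_2-\beta=\frac{2R\,p(R)q(R)u(R)}{\int_0^Rupq\,dr}\le\frac{2p(R)q(R)}{\int_0^Rpq\,dr}\longrightarrow0\qquad\text{as }R\to1 .
\]
So $\nu-\beta$ decreases strictly from $+\infty$ to $\lambda_1-\lambda_2<0$.
\end{proof}

We set $m_*=\sigma(T_{R_*})\in(0,1)$. In (G), the modes with $j=0$ give the spectrum of the Gaussian ball $B_R^n$. The proof above thus recovers \cite[Lemma 4.1]{CD}: $\nu(R)=\mu_1(B_R^n)$, with multiplicity $n$.

\section{The $N$-dimensional case: cylinders and tubes}

For $\xi\in\R^d$ let $g(\xi)=G(|\xi|)\,\xi/|\xi|$. This is a bounded $C^1$ map with bounded derivative. Given an $n$-dimensional subspace $E\subset\R^d$ and a point $a\in E$, define
\[
U_{E,a}:X\to E,\qquad U_{E,a}(x)=g(P_Ex-a).
\]

\begin{lemma}\label{topology}
For every nonempty open set $\Omega\subset X$ there is a pair $(E,a)$ such that $\mu_k(\Omega)\le\mathcal R(U_{E,a})$.
\end{lemma}

\begin{proof}
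Choose $\rho$ with $\sigma(\Omega\cap\{|x|\le\rho\})\ge\frac34\sigma(\Omega)$, and let $\mathcal M$ be the set of pairs $(E,a)$ with $|a|\le3\rho+R$. This is a disk bundle over the Grassmannian. It is therefore a compact manifold with boundary, of dimension $n(k-1)+n=nk$. The vector bundle over $\mathcal M$ with fiber $E^k$ also has rank $nk$.

Fix $u_1,\dots,u_{k-1}\in L^2(\Omega)$ and put $u_0=1$. Consider the continuous sections
\[
S(E,a)=\Big(\int_\Omega u_j\,U_{E,a}\,d\sigma\Big)_{j=0}^{k-1},\qquad
S_0(E,a)=\big(-a,\ P_Ee_{n+1},\dots,P_Ee_d\big),
\]
where $e_1,\dots,e_d$ is the standard basis.

If $(E,a)\in\partial\mathcal M$ and $|x|\le\rho$, then $|P_Ex-a|\ge R$ and
\[
U_{E,a}(x)\cdot\frac a{|a|}\le-G(R)\,\frac{|a|-\rho}{|a|+\rho}\le-\frac{G(R)}2 .
\]
Since $|U_{E,a}|\le G(R)$ everywhere, the first component of $S$ has negative scalar product with $a$ on $\partial\mathcal M$. The same is true of $S_0$. So the linear homotopy between $S$ and $S_0$ has no zero on $\partial\mathcal M$.

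The only zero of $S_0$ is $a=0$, $E=\operatorname{span}(e_1,\dots,e_n)$. Nearby subspaces have a basis $b_i=e_i+\sum_jt_{ij}e_{n+j}$, and the numbers $s_i=a\cdot b_i$ and $t_{ij}$ are local coordinates on $\mathcal M$. Identify $\xi\in E$ with $(\xi\cdot b_i)_i\in\R^n$. Then $S_0$ becomes $(s,t)\mapsto(-s,t)$, so its zero is nondegenerate. Consequently $S$ vanishes at some $(E,a)$.

The components of this $U_{E,a}$ in an orthonormal basis of $E$ are orthogonal to $1,u_1,\dots,u_{k-1}$. One of them has Rayleigh quotient at most $\mathcal R(U_{E,a})$. As $\mathcal M$ does not depend on the $u_j$, \eqref{minmax} gives $\mu_k(\Omega)\le\sup_{\mathcal M}\mathcal R(U_{E,a})$. The supremum is attained by continuity.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
Let $2\le k\le N$ in Gauss space, or $3\le k\le N+1$ on the sphere. Let $m\in(0,1)$ and $\sigma(T_R)=m$. Every open set $\Omega\subset X$ of measure $m$ satisfies
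\begin{equation}\label{bound}
\mu_k(\Omega)\le\nu(R),
\end{equation}
and equality implies that $\Omega=T_R$ up to a rotation and a null set.

If $m\ge m_*$, then $\mu_k(T_R)=\nu(R)$, and $T_R$ is the unique maximizer of $\mu_k$ among open sets of measure $m$. If $m<m_*$, then $T_R$ is not a maximizer.
\end{theorem}

\begin{proof}
Take $U=U_{E,a}$ from Lemma \ref{topology}, and write $y=P_Ex$ and $r=|y-a|$. The derivative of $g|_E$ at $y-a$ is a symmetric endomorphism $J$ of $E$. Its eigenvalues are $G'(r)$, once, and $G(r)/r$, with multiplicity $n-1$. In (G) we have $|\nabla U|^2=\operatorname{tr}J^2$. In (S) we must remove the derivative in the normal direction $x$, so $|\nabla U|^2=\operatorname{tr}J^2-|Jy|^2$. Lemma \ref{profile} gives $G/r\ge G'\ge0$, hence $|Jy|\ge G'(r)|y|$. In both cases
\[
|\nabla U|^2-\nu|U|^2\le p(|y|)\,G'(r)^2+F(r),\qquad F(r)=(n-1)\frac{G(r)^2}{r^2}-\nu G(r)^2 .
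\]

By Lemma \ref{profile}, $F$ is nonincreasing on $[0,\infty)$ and strictly decreasing on $[0,R]$. Put $\Psi=(F-F(R))_+$. Both $\Psi$ and $G'^2$ decrease strictly on $[0,R]$ and vanish on $[R,\infty)$. For $G'^2$ this uses the concavity of $G$. By Lemma \ref{anderson},
\begin{align*}
\int_\Omega\big(|\nabla U|^2-\nu|U|^2\big)d\sigma
&\le mF(R)+\int_\Omega\big[p(|y|)G'(r)^2+\Psi(r)\big]d\sigma\\
&\le mF(R)+\int_E\big[G'(|y-a|)^2(pw)(|y|)+\Psi(|y-a|)w(|y|)\big]dy\\
&\le mF(R)+\int_E\big[G'^2pw+\Psi w\big](|y|)\,dy\\
&=\int_{\{|y|<R\}}\big[(pG'^2+F)\,w\big](|y|)\,dy=0 .
\end{align*}
The last equality is \eqref{nu}. This proves \eqref{bound}.

If $\mu_k(\Omega)=\nu$, all these inequalities are equalities. Since $pw$ is strictly decreasing near $0$, the third one gives $a=0$. The second one then shows that $\Omega$ contains almost every point of $\{|P_Ex|<R\}$, where $\Psi>0$. The two sets have the same measure, so they coincide almost everywhere.

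The assertion for $m\ge m_*$ follows from Lemma \ref{tube}. The one for $m<m_*$ is Proposition \ref{below} in the Appendix.
\end{proof}

\begin{remark}[The Gaussian threshold]
In (G) the numbers $R_*=R_n$ and $m_*=m_n$ depend only on $n$. For $\nu=2$ the regular solution is $G(r)=r\,{}_1F_1(-\frac12;\frac n2+1;\frac{r^2}2)$, and $R_n$ is the positive zero of
\[
G'(r)=1-\frac{3r^2}{2(n+2)}-\cdots .
\]
All the omitted terms are negative. Thus $R_n^2<\frac23(n+2)$, and
\[
m_n\le e^{R_n^2/4}\int_{\R^n}e^{-|y|^2/4}d\gamma_n\le e^{(n+2)/6}\Big(\frac23\Big)^{n/2}\le e^{1/3-n/28}.
\]
For $n=1$ we have $G'<1-r^2/2-r^4/24-r^6/240$. This gives $R_1<1.31$ and $m_1<0.81$. Finally, apply Theorem \ref{main} with $N=n+1$ and $k=2$ to the centered ball $B\subset\R^{n+1}$ of measure $m_n$. It yields $\mu_1(B)=\mu_2(B)<2$. Hence $m_{n+1}<m_n$.
\end{remark}

\begin{remark}[The third eigenvalue on $\Sp^2$]
For $N=2$ and $k=3$ the tube is the band $\{|x_1|<R\}$, and $m=R$. Taking $u=r$ in \eqref{nu} gives $\nu\le3/R^2-1$, while $\beta>4$ by \eqref{betabounds}. Therefore $m_*<\sqrt{3/5}<0.78$.
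\end{remark}

\section{The case of arbitrarily high order: strips and bands}

Fix $\ell\ge1$. In this section
\[
k=\dim(\cH_0\oplus\dots\oplus\cH_\ell)-1,\qquad T=\{x\in X:|x\cdot e|<R\},\qquad \eps=1-\sigma(T),
\]
where $e$ is a unit vector. The weights $p,w$ are those of Section 2 for $n=1$, viewed as even functions of $s=x\cdot e$. Thus $w$ is the density of $s$, and $(pw)'=-\lambda_1sw$. We always take $\eps$ small. Positive constants $c,C$ depend only on $N$ and $\ell$, and $o(\cdot)$ refers to $\eps\to0$, uniformly in all other data. In (G) we have $\eps\asymp R^{-1}e^{-R^2/2}$.

Let $Z$ be the Hermite, respectively Gegenbauer, polynomial of degree $\ell$ with positive leading coefficient, normalized so that $Z_\omega(x)=Z(x\cdot\omega)$ is a unit vector of $\cH_\ell$ for $|\omega|=1$. Put $M=Z(R)$. Then $M\asymp R^\ell$ in (G), and $M\to Z(1)>0$ in (S). For $Y\in\cH_\ell$, Gaussian integration by parts and the addition formula give
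\begin{equation}\label{repro}
\langle Y,Z_\omega\rangle=\sqrt{\ell!}\;Y^{\rm top}(\omega)\ \text{ in (G)},\qquad
\langle Y,Z_\omega\rangle=Y(\omega)/Z(1)\ \text{ in (S)},
\end{equation}
where $Y^{\rm top}$ is the homogeneous part of degree $\ell$. In particular $\langle Z_e,Z_\omega\rangle=\zeta(e\cdot\omega)$, with $\zeta(t)=t^\ell$, respectively $\zeta(t)=Z(t)/Z(1)$. In both cases $\zeta(\pm1)=(\pm1)^\ell$ and $|\zeta|<1$ on $(-1,1)$; see \cite[Chapter VII]{SzOP}.

Let $\kappa$ be the $\ell$-th nonzero eigenvalue of
\begin{equation}\label{zonal}
-(pwv')'=\kappa wv\ \text{ in }(-R,R),\qquad v'(\pm R)=0 .
\end{equation}
Its eigenfunction $v$ has the parity of $\ell$. We normalize $v(R)=1$, extend $v$ by constants, and regard it also as a function on $X$. Then
\begin{equation}\label{veq}
(L+\kappa)v=\kappa\phi_*\ \text{ on }X,\qquad \phi_*=v\,1_{X\setminus T}.
\end{equation}

There are extension operators $H^1(T)\to H^1(X)$ which are bounded uniformly in $\eps$ and preserve the functions of $s$. In (G) one reflects across $\partial T$ and cuts off, noting that the density is smaller outside $T$. In (S) this is the standard extension into small round holes \cite{RT}. By compactness of $H^1(X)\subset L^2(X)$, the eigenvalues of $T$ therefore converge to those of $X$, and likewise within the functions of $s$. Hence $\kappa\to\lambda_\ell$ and $\mu_{k+1}(T)\to\lambda_{\ell+1}$. Since $\kappa$ is an eigenvalue of $T$, it follows that
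\begin{equation}\label{attain}
\mu_k(T)\ge\kappa .
\end{equation}

Put $h=1/R$ in (G) and $h=1-R$ in (S), so that $h/R\to0$.

\begin{lemma}\label{vlemma}
The following estimates hold.
\begin{itemize}
\item[(a)] $|v|\le1$, $pv'^2\le C$, $|v'(s)|\le C/|s|$, and $|v(s)-(\sgn s)^\ell|\le C(R-|s|)_+/R$.
\item[(b)] $1-|v(s)|\ge c\,(R-|s|)/R$ for $|s|\le R-2h$.
\item[(c)] $\delta:=\kappa-\lambda_\ell\ge(1-o(1))\,\kappa\eps M^2$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $0<s<R$. Sonin's function $I=v^2+pv'^2/\kappa$ satisfies $I(R)=1$ and
\[
\kappa I'=(p'+2\lambda_1s)v'^2\ge2sv'^2 .
\]
This gives the first two bounds in (a). Next,
\begin{equation}\label{vprime}
v'(s)=\frac{\kappa}{p(s)w(s)}\int_s^Rvw\,dt,\qquad\int_s^Rw\,dt\le\frac1s\int_s^Rtw\,dt\le\frac{p(s)w(s)}{\lambda_1s}.
\end{equation}
This gives the third bound, and the fourth follows from the first and the third.

In particular $v\ge\frac12$ on $[(1-c_0)R,R]$ for some $c_0\in(0,\frac12)$. For $0\le s\le R-h$ we have $\int_s^Rw\,dt\ge c\,p(s)w(s)/R$. Indeed, $w\ge c\,w(s)$ on $[s,s+1/R]$ in (G), and on $[s,(1+s)/2]$ in (S), and these intervals lie in $[s,R]$. So \eqref{vprime} gives $v'\ge c/R$ on $[(1-c_0)R,R-h]$. Now (b) follows from
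\[
2(1-|v(s)|)\ge1-I(s)\ge\frac2\kappa\int_s^Rtv'^2dt .
\]

For (c), note that $\Pi_\ell v=\alpha Z_e$, where $\delta\alpha=\kappa\langle\phi_*,Z_e\rangle$ by \eqref{veq}. Since $\kappa$ stays away from the $\lambda_j$ with $j\ne\ell$, \eqref{veq} also gives $\|v-\Pi_\ell v\|_{H^1}\le C\|\phi_*\|=C\sqrt\eps$. By \eqref{small},
\[
\eps=\langle\phi_*,v\rangle=\alpha\langle\phi_*,Z_e\rangle+o(\eps).
\]
Multiplying by $\delta$, we get $(1+o(1))\,\delta\eps=\kappa\langle\phi_*,Z_e\rangle^2\ge\kappa\eps^2M^2$, because $Z\ge M>0$ to the right of $R$.
\end{proof}

\begin{lemma}\label{split}
Let $Y\in\cH_\ell$ with $\|Y\|=1$, and suppose that $e$ is a critical point of $\omega\mapsto\langle Y,Z_\omega\rangle$ on the unit sphere. Then $Y=\alpha v+W_1+W_2$, where
\[
|\alpha|\le CM,\qquad|W_1|\le CM(1-|v|),\qquad\|W_2\|_{H^1}=o(M\sqrt\eps).
\]
\end{lemma}

\begin{proof}
It suffices to find $\alpha=O(M)$ and a set $\cN$ such that $W=Y-\alpha v$ satisfies
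\begin{equation}\label{nearfar}
|W|\le C_1M(1-|v|)\ \text{ off }\cN,\qquad\int_{\cN}\big(W^2+|\nabla W|^2+M^2|\nabla v|^2\big)d\sigma=o(M^2\eps).
\end{equation}
We then let $W_1$ be the truncation of $W$ between $\pm C_1M(1-|v|)$, so that $W_2=W-W_1$ vanishes off $\cN$.

\emph{Case} (S). Take $\alpha=Y(e)$ and $\cN=\{|s|>R-2h\}$, so that $\sigma(\cN)\le C\eps$. By \eqref{repro} and parity, $\nabla Y(\pm e)=0$. Together with Lemma \ref{vlemma}(a), this gives $|W|\le C(1-|s|)$. Off $\cN$ we have $1-|s|\le\frac32(R-|s|)$, and Lemma \ref{vlemma}(b) applies. On $\cN$ the functions $W$, $|\nabla Y|$ and $|\nabla v|=\sqrt p\,|v'|$ are $O(\sqrt h)$. This proves \eqref{nearfar}.

\emph{Case} (G). Write $x=(s,x')$. By \eqref{repro} and parity, $Y=\alpha_0s^\ell+Y_1$, where $Y_1$ has total degree at most $\ell$ and degree at most $\ell-2$ in $s$ (so $Y_1=0$ if $\ell=1$). All coefficients are bounded. Take
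\[
\alpha=\alpha_0R^\ell,\qquad\cN=\big\{s^2+\tfrac12|x'|^2>R^2-4\big\}.
\]
Off $\cN$ we have $|s|\le R-2h$ and $1+|x'|^2\le2(R^2-s^2)$. Hence
\[
|W|\le C|s^\ell-R^\ell v|+CR^{\ell-2}(1+|x'|^2)\le CR^{\ell-1}(R-|s|)\le CM(1-|v|).
\]
Let $\Gamma=1+|x'|+\big||s|-R\big|$. By Lemma \ref{vlemma}(a), $|v'|\le C/(1+|s|)\le C\Gamma/R$, and on all of $\R^N$
\[
|W|+|\nabla W|+M|\nabla v|\le CR^{\ell-1}\Gamma^\ell .
\]
For $|s|<R$ we use $1_{\cN}\le C\exp\big(\frac38|x'|^2-\frac34(R^2-s^2)\big)$, and for $|s|\ge R$ we use $1_{\cN}\le1$. Integrating first in $x'$, we obtain
\[
\int_{\cN}\Gamma^{2\ell}d\gamma_N\le Ce^{-R^2/2}\int_0^\infty(1+t)^{2\ell}e^{-Rt/4}dt\le C\eps .
\]
So the integral in \eqref{nearfar} is $O(R^{-2}M^2\eps)$.
\end{proof}

Equation \eqref{veq} says that $v$ is an eigenfunction of $-L+\kappa1_{X\setminus T}$. Potentials of this form are familiar from the maximization of Schr\"odinger eigenvalues under an $L^1$ constraint; see \cite{Ha,BGRV}. We shall attach such a potential to every competitor.

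\begin{theorem}\label{high}
Let $\ell\ge1$ and $k=\dim(\cH_0\oplus\dots\oplus\cH_\ell)-1$. There is $\eps_0=\eps_0(N,\ell)>0$ such that, for $0<\eps<\eps_0$, every open set $\Omega\subset X$ of measure $1-\eps$ satisfies
\[
\mu_k(\Omega)\le\mu_k(T)=\kappa .
\]
Equality implies that $\Omega=T$ up to a rotation and a null set.
\end{theorem}

\begin{proof}
Suppose that $\mu_k(\Omega)\ge\kappa$. By \eqref{attain}, it is enough to show that $\Omega=T$ almost everywhere for some $e$, and that $\mu_k(\Omega)\le\kappa$. Put $A=X\setminus\Omega$. Since $\lambda_\ell<\kappa<\lambda_{\ell+1}$, we may define
\[
K=\kappa(L+\kappa)^{-1}=\sum_{j\ge0}\frac{\kappa}{\kappa-\lambda_j}\,\Pi_j .
\]
By \eqref{veq}, $K\phi_*=v$.

\medskip
\emph{Step 1: a function supported in $A$.} Let $\tau_0(t)\le\tau_1(t)\le\dots$ be the eigenvalues of $-L+t1_A$ on $X$. For $t=\kappa$, every $u$ in the span of the first $k+1$ eigenfunctions satisfies
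\begin{equation}\label{span}
\int_X|\nabla u|^2d\sigma-\kappa\int_\Omega u^2d\sigma\le(\tau_k(\kappa)-\kappa)\|u\|^2 .
\end{equation}
If $\tau_k(\kappa)\le\kappa$, restriction to $\Omega$ is thus injective on this span, and $\mu_k(\Omega)\le\kappa$. The last inequality is strict if $\tau_k(\kappa)<\kappa$. Hence $\tau_k(\kappa)\ge\kappa$.

As $\tau_k(0)=\lambda_\ell<\kappa$, there is $t\in(0,\kappa]$ with $\tau_k(t)=\kappa$. Let $u$ be a corresponding eigenfunction and put $\phi=u1_A$. Then $K\phi=(\kappa/t)u$, so $\phi\ne0$. We normalize $\int|\phi|\,d\sigma=\eps$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{energy}
\langle\phi,K\phi\rangle=\frac\kappa t\,\|\phi\|^2\ge\|\phi\|^2\ge\eps .
\end{equation}
Choose the sign of $\phi$ and the direction $e$ so that $\langle\phi,Z_e\rangle$ is as large as possible. From now on $T$, $v$ and $\phi_*$ refer to this $e$; after a rotation, $e=e_1$. Set
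\[
D=\int_X(|\phi|-\phi v)\,d\sigma\ge0 .
\]

\medskip
\emph{Step 2: $D=o(\eps)$.} Let $\rho=\|\phi\|/\sqrt\eps\ge1$. By \eqref{small}, $\|\Pi_j\phi\|=o(\|\phi\|)$ for $j<\ell$. The terms of $K$ with $j>\ell$ are negative. So \eqref{energy} and Lemma \ref{vlemma}(c) give
\begin{equation}\label{large}
\|\Pi_\ell\phi\|\ge(1-o(1))\,\rho M\eps .
\end{equation}

Write $\omega=x/|x|$ and $b(x)=\min\{1,|x|/R\}^\ell$; in (S), $b=1$. For unit $Y\in\cH_\ell$, the function $Y(x)/M-b(x)\langle Y,Z_\omega\rangle$ has norm $o(\sqrt\eps)$ in $L^2(A)$. Indeed, by \eqref{repro} it is uniformly $o(1)$ on $X\cap\{|x|\le R+1\}$, and in (G) we have $\int_{|x|>R+1}|x|^{2\ell}d\gamma_N=o(\eps)$. Pairing with $\phi$, we obtain in $\cH_\ell$
\[
\frac{\Pi_\ell\phi}{M\eps}=\Xi+o(\rho),\qquad\Xi=\int_X(\sgn\phi)\,b\,Z_\omega\,d\pi ,
\]
where $d\pi=\eps^{-1}|\phi|\,d\sigma$ is a probability measure.

The vector $\Xi$ lies in the convex hull of the unit vectors $\pm Z_\omega$. Therefore $\|\Xi\|\le1$ and $\max_\omega|\langle\Xi,Z_\omega\rangle|\ge\|\Xi\|^2$. By \eqref{large}, $\rho\to1$ and $\|\Xi\|\to1$. Our choice of $e$ now yields
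\[
\langle\Xi,Z_e\rangle=\int_X(\sgn\phi)\,b\,\zeta(\omega\cdot e)\,d\pi\longrightarrow1 .
\]
Hence, outside a set of $\pi$-measure $o(1)$, we have $b=1-o(1)$, $|\omega\cdot e|=1-o(1)$ and $\sgn\phi=(\sgn s)^\ell$. At such points $|s|/R\ge1-o(1)$, and so $v\sgn\phi=1-o(1)$ by Lemma \ref{vlemma}(a). It follows that $D/\eps=\int(1-v\sgn\phi)\,d\pi\to0$.

\medskip
\emph{Step 3: $\phi=\phi_*$.} Let $\eta=\phi-\phi_*$, and let $\|\eta\|_{-1}^2=\sum_j\|\Pi_j\eta\|^2/(1+\lambda_j)$ define the norm dual to that of $H^1(X)$. Since $|v|=1$ off $T$,
\begin{equation}\label{Dcontrols}
\langle\eta,v\rangle=-D,\qquad\int_X|\eta|\,(1-|v|)\,d\sigma\le D .
\end{equation}
By \eqref{energy}, $\langle\eta,K\eta\rangle=\langle\phi,K\phi\rangle-2\langle\phi,v\rangle+\eps\ge2D$. We also have $\kappa/(\lambda_j-\kappa)\ge1/(1+\lambda_j)$ for $j>\ell$. Therefore
\begin{equation}\label{key}
2D+\|\eta\|_{-1}^2\le\frac\kappa\delta\,\|\Pi_\ell\eta\|^2+C\sum_{j\le\ell}\|\Pi_j\eta\|^2 .
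\end{equation}
We claim that the right-hand side is $o(1)\,(D+\|\eta\|_{-1}^2)$.

The point $e$ is critical for $\omega\mapsto\langle\phi,Z_\omega\rangle$ by its choice, and for $\omega\mapsto\langle\phi_*,Z_\omega\rangle$ by symmetry. If $\Pi_\ell\eta\ne0$, Lemma \ref{split} thus applies to $Y=\Pi_\ell\eta/\|\Pi_\ell\eta\|$. With \eqref{Dcontrols} it gives
\[
\|\Pi_\ell\eta\|=\langle\eta,Y\rangle\le CMD+o(M\sqrt\eps)\,\|\eta\|_{-1}.
\]
By Lemma \ref{vlemma}(c), the first term on the right of \eqref{key} is at most $CD^2/\eps+o(1)\|\eta\|^2_{-1}$. By Step 2 this has the required size.

For the second term, let $X_0=\R^N$ in (G) and $X_0=\Sp^N\setminus\{\pm e\}$ in (S). The space $C_c^\infty(X_0)$ is dense in $H^1(X)$; in (S) this holds because $N\ge2$. Fix $\theta>0$. Approximate each $Y$ in a fixed orthonormal basis of $\cH_0\oplus\dots\oplus\cH_\ell$, to within $\theta$ in $H^1$, by some $\widetilde Y\in C_c^\infty(X_0)$. For small $\eps$, Lemma \ref{vlemma}(b) gives $|\widetilde Y|\le C_\theta(1-|v|)$. So by \eqref{Dcontrols},
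\[
|\langle\eta,Y\rangle|\le\theta\|\eta\|_{-1}+C_\theta D .
\]
Since $D\to0$ and $\theta$ is arbitrary, the claim follows.

For $\eps<\eps_0(N,\ell)$, \eqref{key} therefore forces $\eta=0$. Then $X\setminus T\subset A$ up to a null set, and so $\Omega=T$ almost everywhere. Moreover $\langle\phi,K\phi\rangle=\eps=\|\phi\|^2$, whence $t=\kappa$ by \eqref{energy}. Thus $\tau_k(\kappa)=\kappa$, and \eqref{span} gives $\mu_k(\Omega)\le\kappa$.
\end{proof}

\section{Appendix}

We return to the range \eqref{range} and show that the threshold in Theorem \ref{main} is sharp.

\begin{proposition}\label{below}
If $R<R_*$, there is a connected Lipschitz domain $\Omega\subset X$ with $\sigma(\Omega)=\sigma(T_R)$ and $\mu_k(\Omega)>\mu_k(T_R)$.
\end{proposition}

\begin{proof}
By Lemma \ref{tube}, $\mu_k(T_R)=\beta<\nu$.

\emph{Case} (G). Here $\beta=2$. Choose $R'\in(R,R_*)$ and then $\rho$ so that $\Omega=B^n_{R'}\times(-\rho,\rho)^{k-1}$ has the measure of $T_R$. All nonzero eigenvalues of $B^n_{R'}$ are at least $\nu(R')>2$. As in \cite[Section 3]{CD}, differentiation shows that the nonzero Neumann eigenvalues of $(-\rho,\rho)$ are its Dirichlet eigenvalues plus one. Comparison with $\R$ then gives $\mu_j(-\rho,\rho)>j$ for $j\ge1$. So $\Omega$ has at most $1+(k-1)$ eigenvalues in $[0,2]$, and $\mu_k(\Omega)>2$.

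\emph{Case} (S). We cut thin holes along the axis and widen the tube. Let $T^+=T_R\cap\{y_1>0\}$ and $\Sigma=T_R\cap\{y_1=0\}$. By the proof of Lemma \ref{tube}, $T_R$ has exactly $k$ eigenvalues below $\beta$. The eigenspace $V$ of $\beta$ consists of the functions $f=u(r)Y$, with $u$ as in \eqref{betabounds} and $Y$ of degree two. All these eigenfunctions are even in $y_1$, so the same description holds for the Neumann problem in $T^+$. The lowest odd eigenvalue is $\nu$.

Put $Q(f)=|\nabla f|^2-\beta f^2$. Since $u'(0)=u'(R)=0$, the mean of $Q(f)$ over $\{r=r_0\}$, for $r_0\in\{0,R\}$ and $f\in V\setminus\{0\}$, is a positive multiple of $\Lambda_2/p(r_0)-\beta$. By \eqref{betabounds}, it is negative on the axis and positive on $\partial T_R$.

Let $\chi\ge0$ be a finite sum of conical bump functions on $\Sigma$, with disjoint supports centered at points of the axis. By increasing their number and shrinking their radii, we can make the measure with density $\chi$ tend weakly to the uniform measure on the axis, while the $(N-1)$-dimensional measure of $\supp\chi$ tends to zero. We can therefore fix $\chi$ so that:
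\begin{itemize}
\item[(i)] $\int_\Sigma\chi\,Q(f)<0$ for all $f\in V\setminus\{0\}$;
\item[(ii)] the lowest eigenvalue of $T^+$, with Dirichlet condition on $\Sigma\setminus\supp\chi$ and Neumann condition elsewhere, exceeds $\beta$.
\end{itemize}
For (i) we use that $V$ is finite-dimensional. For (ii), the eigenvalue in question tends to $\nu$, by compactness of the embedding and of the trace operator of $H^1(T^+)$.

For small $t>0$, deform $T^+$ by moving $\Sigma$ inward by the normal distance $t\chi$ and increasing $R$ so as to preserve the measure. The outer boundary then has a constant initial normal speed $c_1>0$. Glue the deformed set to its mirror image along the part of its boundary that stays in $\{y_1=0\}$. This gives a connected Lipschitz domain $\Omega_t$ with the measure of $T_R$.

By (ii) and continuity, the odd eigenvalues of $\Omega_t$ exceed $\beta$ for small $t$. The even ones are the Neumann eigenvalues of the deformed half. The deformation is bi-Lipschitz and the elements of $V$ are smooth up to the boundary, so Hadamard's formula for multiple eigenvalues applies (see \cite[Section 2.5]{He}). It says that the right derivatives of the eigenvalues issuing from $\beta$ are the eigenvalues of the quadratic form
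\[
f\longmapsto c_1\int_{\partial T_R\cap\{y_1>0\}}Q(f)-\int_\Sigma\chi\,Q(f)
\]
on $V$, relative to $\int_{T^+}f^2$. This form is positive definite. Hence, for small $t>0$, exactly $k$ eigenvalues of $\Omega_t$ lie in $[0,\beta]$, and $\mu_k(\Omega_t)>\beta$.
\end{proof}

\end{document}
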